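\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremBV}{Theorem BV}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Uniform retractions onto hyperspaces]
{Uniform retractions onto hyperspaces and the failure of uniform
convexification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hyperspace $2^X$ of a metric space $X$ is an absolute
[neighborhood] retract if and only if it is an absolute [neighborhood]
uniform retract. For almost convex $X$ the hyperspace $\Bd(X)$ of closed
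bounded sets is an absolute $8$-Lipschitz retract, and the constant $8$
is optimal. On the other hand, $2^X$ can be an absolute retract even
though no almost convex metric generates the uniformity of $X$. Together
with a result on Lawson semilattices, this answers three problems of
Banakh and Voytsitskyy.
\end{abstract}

\maketitle

Two classical theorems describe the compact metric spaces $X$ whose
hyperspace $2^X$ is an absolute retract. By Wojdys\l awski \cite{Wo}
they are the Peano continua, and by Bing \cite{Bi} and Moise \cite{Mo}
the Peano continua are the compacta that carry a convex metric. For
non-compact $X$, C.~Costantini and W.~Kubi\'s \cite{CK} showed that the
hyperspace of closed bounded sets is an absolute retract whenever the
metric is almost convex. M.~Kurihara, K.~Sakai and M.~Yaguchi \cite{KSY}
obtained the ANR-property of $2^X$ from a weaker chain condition, and
T.~Banakh and R.~Voytsitskyy \cite{BV} proved that this condition is also
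necessary.

The main theorem of \cite{BV} leaves two gaps. It gives retractions onto
$2^X$ that are uniformly continuous only at the points of $2^X$, and it
convexifies $X$ only with respect to a modulus depending on $X$. In this
paper we show that the first gap can always be closed, with an optimal
estimate, and that the second one cannot be closed at all. This answers
Problems 1, 3 and 4 of \cite{BV} (we use the numbering of the arXiv
version).

We first fix the terminology. For a metric space $(X,d)$ we write $2^X$
for the set of its non-empty closed subsets with the metric
$\min\{1,d_H\}$, where $d_H$ is the Hausdorff distance. The sets
$\Bd(X)$, $\K(X)$ and $\F(X)$ of non-empty closed bounded, compact and
finite subsets carry the metric $d_H$. Thus $2^X$ is isometric to
$\Bd(X,\min\{1,d\})$. Open balls and open neighborhoods of sets are
denoted by $B(x,r)$ and $B(A,r)$.

A {\em modulus} is a non-decreasing function
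$\w:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and
satisfies $\w(0)=\w(0+)=0$. We write $\w=O(\alpha)$ if
$\limsup_{t\to+0}\w(t)/\alpha(t)<\infty$. For a map $f$ between metric
spaces put $\w_f(t)=\sup\{d(f(x),f(y)):d(x,y)\le t\}$. An {\em $\w$-path}
is a map $f:[0,T]\to X$ with $\w_f\le\w$. An {\em $\eta$-chain of length
$l$} is a sequence $x_0,\dots,x_l$ with $d(x_{i-1},x_i)<\eta$ for
$1\le i\le l$. A metric space $X$ is called
\begin{itemize}
\item {\em chain equi-connected} if for each $\eta>0$ there is $l$ such
that every two points are joined by an $\eta$-chain of length $\le l$;
\item {\em linearly chain connected} if for each $\eta>0$ there is $C$
such that every two points $x,y$ are joined by an $\eta$-chain of length
$\le C(1+d(x,y))$;
\item {\em uniformly locally chain equi-connected} [briefly (ulcec)] if
$\forall\e>0\;\exists\delta>0\;\forall\eta>0\;\exists l$ such that every
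two points at distance $<\delta$ are joined by an $\eta$-chain of length
$\le l$ and diameter $<\e$;
\item {\em uniformly locally path equi-connected} [briefly (ulpec)] if
for some $\e_0>0$ and some modulus $\w$, every two points $x,y$ with
$d(x,y)<\e_0$ are joined by an $\w$-path defined on $[0,d(x,y)]$;
\item {\em $(\w,R)$-connected}, where $0<R\le\infty$, if the inequalities
$d(x,y)<T<R$ imply that $x,y$ are joined by an $\w$-path defined on
$[0,T]$; for $R=\infty$ we say {\em $\w$-connected};
\item {\em $\alpha$-convex}, where $\alpha$ is a modulus, if for all
$x,y\in X$ and $s,t>0$ with $d(x,y)<\alpha(s+t)$ there is $z\in X$ with
$d(x,z)<\alpha(s)$ and $d(z,y)<\alpha(t)$;
\item {\em almost convex} if it is $\alpha$-convex for $\alpha(t)=t$.
\end{itemize}
In the definition of (ulpec) the modulus can be taken concave: pass to
the least concave majorant of $\min\{\w,\w(\e_0)\}$. So each (ulpec)
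space is $(\w,R)$-connected for some concave $\w$ and some $R$.

Now let $M$ range over the metric spaces that contain a metric space $Y$
isometrically as a closed subset. The space $Y$ is
\begin{itemize}
\item an {\em absolute neighborhood uniform retract} [briefly ANUR] if
for each $M$ there is a uniformly continuous retraction $B(Y,\e)\to Y$
for some $\e>0$;
\item an {\em absolute uniform retract} [briefly AUR] if for each $M$
there is a uniformly continuous retraction $M\to Y$;
\item an {\em absolute $\lambda$-Lipschitz retract} if for each $M$ there
is a $\lambda$-Lipschitz retraction $M\to Y$.
\end{itemize}
If non-closed embeddings are allowed too, these properties force $Y$ to
be complete. Under that convention one has to add the completeness of $X$
to the conditions on $X$ in Theorems~\ref{t1} and \ref{t2}, and the
completeness of the semilattice in Theorem~\ref{t4}(1).

We shall use the following part of Theorems 1 and 2 of \cite{BV}.

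\begin{theoremBV}
For a metric space $X$ the conditions ``$2^X$ is an ANR'', ``$2^X$ is
{\rm(ulpec)}'' and ``$X$ is {\rm(ulcec)}'' are equivalent. The hyperspace
$2^X$ is an absolute retract if and only if $X$ is {\rm(ulcec)} and chain
equi-connected.
\end{theoremBV}

In \cite{BV} fourteen local properties are compared, and thirteen of them
are shown to be equivalent for $2^X$. The one left out is the strongest,
ANUR. Our first theorem removes this exception and solves
\cite[Problem 1]{BV} for both hyperspaces.

\begin{theorem}\label{t1}
For every metric space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $2^X$ is an ANR;
\item $2^X$ is an ANUR;
\item $\Bd(X)$ is an ANUR;
\item $X$ is uniformly locally chain equi-connected.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(5)] $2^X$ is an AUR if and only if it is an absolute retract, that
is, if and only if $X$ is {\rm(ulcec)} and chain equi-connected;
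\item[(6)] $\Bd(X)$ is an AUR if and only if $X$ is {\rm(ulcec)} and
linearly chain connected.
\end{enumerate}
\end{theorem}

The retractions come with a sharp estimate.

\begin{theorem}\label{t2} Let $X$ be a metric space.
\begin{enumerate}
\item If $\Bd(X)$ is $\w$-connected for a concave modulus $\w$, then each
metric space $M$ containing $\Bd(X)$ as a closed subspace admits a
retraction $r:M\to\Bd(X)$ with $\w_r(t)\le2\w(4t)$ for all $t$.
\item If $X$ is almost convex, then $\Bd(X)$ is an absolute $8$-Lipschitz
retract.
\item If $X$ is complete and contains an isometric copy of each finite
metric tree, then $\Bd(X)$ is not an absolute $\lambda$-Lipschitz retract
for any $\lambda<8$.
\end{enumerate}
\end{theorem}

If $\Bd(X)$ is a retract of a normed space under a map with modulus
$\w$, then the images of segments show that $\Bd(X)$ is $\w$-connected.
Since $2\w(4t)\le8\w(t)$, item (1) determines the best concave modulus of
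a retraction up to the factor $8$. Finite metric trees embed
isometrically into $\ell_1$, $c_0$ and $C[0,1]$, so we obtain

\begin{corollary}
The hyperspace $\Bd(X)$ is an absolute Lipschitz retract if and only if
it is $\w$-connected for a linear modulus $\w$. For $X=\ell_1$, $c_0$ or
$C[0,1]$ the least possible Lipschitz constant equals $8$.
\end{corollary}

The closest earlier results concern hyperspaces of bounded closed
{\em convex} sets in Banach spaces. Isbell \cite{Is} proved that they are
absolute uniform retracts. Lindenstrauss \cite{Li} obtained the Lipschitz
constant $12$, Przes\l awski and Yost \cite{PY} lowered it to $8$, and
Kovalev \cite{Ko} has recently found the sharp value $2e$. Taking closed
convex hulls in Theorem~\ref{t2}(2) recovers the bound of \cite{PY}, and
Theorem~\ref{t2}(3) shows that the improvement of \cite{Ko} does not
extend to non-convex sets.

We turn to convexification. By \cite[Theorem 1]{BV}, if $X$ is connected
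and $2^X$ is an ANR, then the uniformity of $X$ is generated by an
$\alpha$-convex metric for every sufficiently large concave modulus
$\alpha$. Problem 3 of \cite{BV} asks whether a linear $\alpha$ always
works, as it does for compacta. In fact every concave modulus occurs as
the exact threshold.

\begin{theorem}\label{t3}
For each concave modulus $\w$ there is a connected complete separable
metric space $X$ such that
\begin{enumerate}
\item $2^X$ is an ANUR and $\Bd(X)$ is an AUR;
\item for a concave modulus $\alpha$, the uniformity of $X$ is generated
by an $\alpha$-convex metric if and only if $\w=O(\alpha)$.
\end{enumerate}
The space $X$ can be chosen to be a locally finite graph whose closed
bounded subsets are compact. It can also be chosen bounded, and then
$2^X$ is an AUR.
\end{theorem}

Taking $\w=\sqrt\alpha$ we get

\begin{corollary}
For each concave modulus $\alpha$ there is a connected complete metric
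space $X$ such that $2^X$ is an absolute retract and the uniformity of
$X$ is generated by no $\alpha$-convex metric. In particular, there is
such a space whose uniformity is generated by no almost convex metric.
\end{corollary}

A {\em Lawson metric semilattice} is a metric space with a semilattice
operation $\vee$ such that
$d(x\vee y,x'\vee y')\le\max\{d(x,x'),d(y,y')\}$. Hyperspaces with the
operation of union are the basic examples. Problem 4 of \cite{BV} asks
whether a (ulpec) Lawson metric semilattice $L$ is an ANUR, and whether
$2^L$ is. Theorem~\ref{t1} answers the second question positively. The
answer to the first one depends on the density of $L$.

\begin{theorem}\label{t4}
\begin{enumerate}
\item Each separable {\rm(ulpec)} Lawson metric semilattice is an ANUR.
\item There is a complete geodesic space $X$ of density $\aleph_1$ such
that $\K(X)$ is a complete {\rm(ulpec)} Lawson metric semilattice that is
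not an ANUR.
\end{enumerate}
\end{theorem}

A similar contrast between separable and non-separable spaces was found
in \cite{Ko} for Lipschitz retractions onto hyperspaces of compact convex
sets.

Finally, Theorem 1 of \cite{BV} also asserts that the space
$\Dis(X)\subset2^X$ of closed discrete sets is an ANR when $X$ is (ulcec)
and uniformly locally compact. Section~\ref{s:dis} shows that the last
hypothesis cannot be weakened to completeness.

In the spaces of Theorem~\ref{t3} the number of $\e$-balls needed to
cover a unit ball is unbounded for small $\e$. We do not know whether
this can be avoided.

\begin{problem}
Let $X$ be a connected {\rm(ulcec)} space in which, for each $\e>0$,
every unit ball is covered by $N(\e)$ balls of radius $\e$. Is the
uniformity of $X$ generated by an almost convex metric?
\end{problem}

\section{Set-valued retractions}

In this section $Y$ is a closed subspace of a metric space $M$ and
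$\delta(m)=d(m,Y)$. As in \cite{Is}, we use the points of $Y$ whose
distance to $m$ is at most a fixed multiple of $\delta(m)$. We cannot
average over these points, so we let paths grow from them instead.

\begin{lemma}\label{l:ret}
Let $Y$ be $(\w,R)$-connected for a concave modulus $\w$. Then there is a
map $F:B(Y,R/8)\to\Bd(Y)$ such that $F(y)=\{y\}$ for $y\in Y$ and
$$d_H(F(m),F(m'))\le2\w(4d(m,m'))\quad\mbox{whenever }d(m,m')<R/8.$$
\end{lemma}

\begin{proof}
For $a\in Y$ consider the $8$-Lipschitz function
$$p_a(m)=6\delta(m)-2d(m,a).$$
Let $F(m)$ be the closure of the set of all points $f(s)$, where
$f:[0,s]\to Y$ is an $\w$-path and $0\le s\le p_{f(0)}(m)$. The
inequality $p_a(m)\ge0$ means that $d(m,a)\le3\delta(m)$. Hence $F(m)$ is
non-empty and bounded, and $F(y)=\{y\}$ for $y\in Y$.

Let $t=d(m,m')<R/8$, and take a point $x=f(s)$ as above, with $a=f(0)$
and $s\le p_a(m)$. By symmetry it is enough to show that
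$d(x,F(m'))\le2\w(4t)$. If $p_a(m')\ge0$, then the point
$f(\min\{s,p_a(m')\})$ belongs to $F(m')$ and lies within
$\w(8t)\le2\w(4t)$ of $x$.

Assume that $p_a(m')<0$. Put $\delta'=\delta(m')$ and fix a small $\e>0$.
Choose $b\in Y$ with $d(m',b)<\delta'+\e$ and $p_b(m')\ge0$ (if
$m'\in Y$, take $b=m'$). Then $p_b(m')\ge4\delta'-2\e$. The number
$T=d(m',a)+\delta'+\e$ satisfies
$$d(b,a)<T\le t+3\delta(m)+\delta'+\e<R,$$
so there is an $\w$-path $g:[0,T]\to Y$ from $b$ to $a$. The point
$g(\min\{T,p_b(m')\})$ belongs to $F(m')$ and lies within $\w(v)$ of $a$,
where
$$v=\max\{0,T-p_b(m')\}\le d(m',a)-3\delta'+3\e=-\tfrac12p_a(m')+3\e.$$
Therefore $s+v\le p_a(m)-p_a(m')+3\e\le8t+3\e$. By concavity,
$$d(x,F(m'))\le\w(s)+\w(v)\le2\w(4t+2\e).$$
Now let $\e\to0$.
\end{proof}

The map $\mathcal A\mapsto\cl(\bigcup\mathcal A)$ from $\Bd(\Bd(X))$ to
$\Bd(X)$ is $1$-Lipschitz and sends $\{A\}$ to $A$. Composing it with the
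map $F$ built for $Y=\Bd(X)$, we get

\begin{proposition}\label{p:ret}
Let $\Bd(X)$ be an $(\w,R)$-connected closed subspace of $M$, where $\w$
is concave. Then there is a retraction $r:B(\Bd(X),R/8)\to\Bd(X)$ with
$\w_r(t)\le2\w(4t)$ for all $t<R/8$.
\end{proposition}

For separable $Y$ the values of $F$ can be made finite. The functions
$\varphi_i$ below come from the standard construction of point-finite
uniform covers of separable spaces.

\begin{lemma}\label{l:fin}
If $Y$ is separable and {\rm(ulpec)}, then for some $\e>0$ there is a
uniformly continuous map $F:B(Y,\e)\to\F(Y)$ with $F(y)=\{y\}$ for
$y\in Y$.
\end{lemma}

\begin{proof}
Take $\e_0$ and $\w$ from the definition of (ulpec), and put $\e=\e_0/8$.
Let $(a_i)_{i\in\IN}$ be a dense sequence in $Y$. If $d(a_i,a_j)<\e_0$,
fix a map $\gamma_{ij}:[0,\infty)\to Y$ with $\w_{\gamma_{ij}}\le\w$ that
starts at $a_i$ and equals $a_j$ on $[d(a_i,a_j),\infty)$. Put
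\begin{align*}
\varphi_i(m)&=\min\Big\{4\delta(m)-d(m,a_i),\
\min_{j<i}d(m,a_j)-2\delta(m)\Big\},\\
s_{ij}(m)&=16\min\{\varphi_i(m)-\tfrac12\delta(m),\ \varphi_j(m)\},
\end{align*}
where $\min\emptyset=\infty$. Each $\varphi_i$ is $5$-Lipschitz, and each
$s_{ij}$ is $88$-Lipschitz. Let $m\in B(Y,\e)\setminus Y$. Only finitely
many of the numbers $\varphi_i(m)$ are positive, and $\varphi_i(m)>0$
implies $d(m,a_i)<4\delta(m)$. For the least $k$ with
$d(m,a_k)\le3\delta(m)$ we have $\varphi_k(m)\ge\delta(m)$.

Call a pair $(i,j)$ {\em active} at $m$ if $\varphi_i(m)\ge\delta(m)/2$
and $\varphi_j(m)>0$. For such a pair $d(a_i,a_j)<8\delta(m)<\e_0$. Put
$$F(m)=\{\gamma_{ij}(s_{ij}(m)):(i,j)\mbox{ is active at }m\},$$
and put $F(y)=\{y\}$ for $y\in Y$. The set $F(m)$ is finite and
non-empty, and $d_H(F(m),\{m\})\le4\delta(m)+\w(8\delta(m))$.

Let $t=d(m,m')$. If $\min\{\delta(m),\delta(m')\}\le12t$, then the last
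inequality gives $d_H(F(m),F(m'))\le105t+2\w(104t)$. So assume that
$\delta(m),\delta(m')>12t$, and let $x=\gamma_{ij}(s_{ij}(m))\in F(m)$.
If $(i,j)$ is active at $m'$, then $d(x,F(m'))\le\w(88t)$. Otherwise
$s_{ij}(m')\le0$, so $s_{ij}(m)\le88t$ and $d(x,a_i)\le\w(88t)$. Choose
$k$ with $\varphi_k(m')\ge\delta(m')$. Since
$\varphi_i(m')\ge\frac12\delta(m')-\frac{11}2t>0$, the pair $(k,i)$ is
active at $m'$, and
$$s_{ki}(m')\ge8\delta(m')-88t>d(a_k,a_i)-88t.$$
Hence $d(a_i,F(m'))\le\w(88t)$. By symmetry,
$d_H(F(m),F(m'))\le2\w(88t)$.
\end{proof}

\section{Hyperspaces of finite trees}

Here we prove the lower bound behind Theorem~\ref{t2}(3). Trees of words
also serve as test spaces in \cite{Ko}, where the estimate is obtained by
duality. Ours is a pursuit argument, and it ends with the recurrence
familiar from lower bounds for doubling strategies in online search.

\begin{lemma}\label{l:tree}
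For each $\lambda<8$ there are a finite metric tree $T$, a finite metric
space $M$, a set $A\subset M$ and a $1$-Lipschitz map $f:A\to\Bd(T)$ that
has no $\lambda$-Lipschitz extension $M\to\Bd(T)$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\ge2$. Choose $q<1$ such that
$\kappa=2q/\lambda>\frac14$, and note that $\kappa<1$. Then choose
$J,N\ge2$ with $(4\kappa)^{1-J}<\kappa$ and $q^{N-1}<\kappa^J$. Put
$h_n=q^n$ for $0\le n<N$, and $h_N=0$.

Let $M$ be the set of words of length $\le N$ in three letters. Give it
the tree metric in which a word of length $n$ is at distance
$h_n-h_{n+1}$ from each of its one-letter extensions. Let $A$ be the set
of words of length $N$. For $a,b\in A$ we have $d(a,b)=2h_n$, where $n$
is the length of their longest common initial segment. So $A$ is
ultrametric.

Let $K$ be the complete metric graph on $A$ in which the edge $[a,b]$ has
length $d(a,b)$. Its length metric extends $d|A$. Let
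$\pi:\tilde K\to K$ be the universal covering, with the lifted length
metric. Fix a vertex $o\in\tilde K$. Let $T$ be the closed ball and $S$
the sphere of radius $16$ about $o$. Then $T$ is a finite tree. Put
$$f(a)=(\pi^{-1}(a)\cap T)\cup S.$$
A lift of $[a,b]$ that starts in $T$ either ends in $T$ or meets $S$.
Hence $f$ is $1$-Lipschitz. Suppose that $F:M\to\Bd(T)$ is a
$\lambda$-Lipschitz extension of $f$.

We construct words $w_n$ of length $n$ and points $x_n\in F(w_n)$. The
empty word $w_0$ is at distance $1$ from $\pi(o)$, so we can pick
$x_0\in F(w_0)$ with $d(o,x_0)\le\lambda$. Given $x_n$, let
$E_n=\{\pi(x_n)\}$ if $\pi(x_n)$ is a vertex. Otherwise let $E_n$ consist
of the two ends of the edge containing $\pi(x_n)$. For $n<N$, extend
$w_n$ to $w_{n+1}$ by a letter that is not the $(n+1)$-st letter of any
word in $E_n$. Then pick $x_{n+1}\in F(w_{n+1})$ with
$d(x_n,x_{n+1})\le\lambda(h_n-h_{n+1})$. For $c=w_N$ we get
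$$d(e,c)\ge2h_n\quad\mbox{for all }e\in E_n,\ n<N.$$
Also $x_N\in f(c)$ and $d(o,x_N)\le2\lambda<16$, so $\pi(x_N)=c$.

The points $\pi(x_n)$ and $\pi(x_{n+1})$ are joined in $K$ by a shortest
path that uses only edges with both ends in $E_n\cup E_{n+1}$. These
paths form a $\lambda$-Lipschitz path $\gamma:[0,1]\to K$ with
$\gamma(h_n)=\pi(x_n)$. We follow $\gamma$ as the time {\em decreases}
from $1$ to $0$. By the construction,
\begin{itemize}
\item[$(*)$] if $\gamma$ enters an edge at a time $s>h_{N-1}$, then both
ends of this edge are at distance $\ge2qs$ from $c$.
\end{itemize}

Let $a_0$ be the first vertex visited by $\gamma$, and put $s_0=1$. Since
$a_0\in E_0$, we have $d(a_0,c)\ge2qs_0$. Suppose that $a_j$ and $s_j>0$
are defined and that $d(a_j,c)\ge2qs_j$. Let $a_{j+1}$ be the first vertex
visited after $a_j$ that is strictly closer to $c$ than $a_j$. Let
$[a',a_{j+1}]$ be the edge along which $\gamma$ reaches it, and let
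$s_{j+1}$ be the time at which this passage along the edge begins. We have
$d(a',c)\ge d(a_j,c)>d(a_{j+1},c)$. As $A$ is ultrametric, the edge has
length $d(a',c)\ge2qs_j$. Thus $\gamma$ reaches $a_{j+1}$ at a time
$\le s_{j+1}-\kappa s_j$. Consequently
$$s_{j+1}\ge\kappa s_j\quad\mbox{and}\quad
s_{j+2}\le s_{j+1}-\kappa s_j,$$
the second inequality holding whenever $s_{j+2}$ is defined.

For $j<J$ we get $s_{j+1}\ge\kappa^{j+1}>h_{N-1}$ by induction, so $(*)$
gives $d(a_{j+1},c)\ge2qs_{j+1}$ and the construction continues. The
ratios $\theta_j=s_j/s_{j-1}$, $1\le j\le J$, satisfy $\theta_1\le1$,
$\theta_j\ge\kappa$ and
$$\theta_{j+1}\le1-\frac{\kappa}{\theta_j}\le\frac{\theta_j}{4\kappa}
\quad(j<J).$$
Hence $\kappa\le\theta_J\le(4\kappa)^{1-J}$, contrary to the choice of
$J$.
\end{proof}

\section{Convexification and an obstruction to it}\label{s:conv}

We shall use without mention that a concave modulus $\alpha$ is
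continuous, is strictly increasing near $0$, and satisfies
$\alpha(Ct)\le C\alpha(t)$ for $C\ge1$. Also, the increment
$\alpha(u+e)-\alpha(u)$ is a non-increasing function of $u$.

The first lemma is a variant of \cite[Lemma 5]{BV}, and its proof follows
the same idea.

\begin{lemma}\label{l:conv}
Let $X$ be connected and {\rm(ulpec)} with a modulus $\w$. If $\alpha$ is
a concave modulus and $\w=O(\alpha)$, then the uniformity of $X$ is
generated by an $\alpha$-convex metric.
\end{lemma}

\begin{proof}
Fix $0<t_0<\e_0$ and $C$ with $\w\le C\alpha$ on $[0,t_0]$. Consider
concatenations of finitely many $\w$-paths defined on intervals of
lengths $T_i\le t_0$, and call $\sum\alpha(T_i)$ the {\em weight} of such
a concatenation. Let $\rho(x,y)$ be the infimum of the weights of the
concatenations joining $x$ to $y$. It is finite because $X$ is connected.
We have $d\le C\rho$, and $\rho(x,y)\le\alpha(d(x,y))$ when
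$d(x,y)\le t_0$. So $\rho$ is a metric uniformly equivalent to $d$.

Let $f:[0,T]\to X$ join $x$ to $y$ and have weight $W<\alpha(s+t)$. The
weights $P(u)$ of $f|[0,u]$ and $Q(u)$ of $f|[u,T]$ are continuous in
$u$. If $W<\alpha(s)$, then $z=y$ is the required point. Otherwise take
the least $u$ with $P(u)=\alpha(s)$. It cuts one of the intervals into a
left part of length $b>0$ and a right part of length $e\ge0$, and $b\le s$
by minimality. Let $B$ be the total weight of the later intervals. Then
$$\alpha(s+t)>W=\alpha(s)+\alpha(b+e)-\alpha(b)+B\ge\alpha(s+e)+B.$$
Hence $e<t$ and $B<\alpha(s+t)-\alpha(s+e)\le\alpha(t)-\alpha(e)$. This
means that $Q(u)<\alpha(t)$. For $u'<u$ close to $u$, the point $z=f(u')$
satisfies $\rho(x,z)\le P(u')<\alpha(s)$ and
$\rho(z,y)\le Q(u')<\alpha(t)$.
\end{proof}

Now we build the spaces for Theorem~\ref{t3}. They consist of graphs in
which straight lines are long and zigzags are short, although both run
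over the same edges. Large girth excludes all shortcuts.

Fix a concave modulus $\w$ that is a homeomorphism of $[0,\infty)$ and
satisfies $\w(t)\ge t$. Put $\tau_n=\w^{-1}(1/n)$, so that
$n\tau_n\le1$. The free group of rank two is residually finite. Hence
there is a finite group $\Gamma_n$ with generators $a,b$ in which no
non-empty reduced word of length $\le2/\tau_n+4$ is trivial. Let $G_n$ be
its Cayley graph, with edges $[g,ga]$ and $[g,gb]$ of length $1/n$. In
the length metric of $G_n$ each closed ball of radius $1/(n\tau_n)$ about
a vertex is a tree.

We obtain a connected graph $X$ from the disjoint union of the $G_n$ by
adding edges of length $1$, called {\em spokes}, in one of two ways:
\begin{itemize}
\item[(I)] join the unit of $\Gamma_n$ to the unit of $\Gamma_{n+1}$ for
each $n$;
\item[(II)] join all vertices of all $G_n$ to a single new vertex.
\end{itemize}
A {\em zigzag} in $G_n$ is a two-sided infinite edge path of the form
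$\dots,g,ga,gab,gaba,\dots$. A {\em link} is a path of one of the
following two kinds, run in either direction:
\begin{itemize}
\item a segment of length $\ell$ of an edge or a spoke; its {\em cost} is
$\ell$;
\item a subpath of length $\ell$ of a zigzag in $G_n$; its {\em cost} is
$\w(n\tau_n\ell)$.
\end{itemize}
A {\em route} is a finite concatenation of links, and its cost is the sum
of their costs. Let $d(x,y)$ be the infimum of the costs of the routes
from $x$ to $y$.

A link of length $\ell$ in $G_n$ costs at least $n\tau_n\ell$. So $d$
lies between the length metric of $X$ and the length metric obtained by
rescaling each $G_n$ by the factor $n\tau_n$. Thus $d$ is a metric, and
each $G_n$ together with its spokes is compact. In case (I), $X$ is a
locally finite graph whose closed bounded subsets are compact. In case
(II), $X$ is bounded, and a Cauchy sequence either has a subsequence in
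one of these compact pieces or converges to the new vertex. In both cases
$X$ is connected, complete and separable.

For $g\in\Gamma_n$ let $T_g$ be the closed ball of radius $1/(n\tau_n)$
about $g$ in the length metric of $G_n$, together with the spokes
attached to it, without their far ends. Then $T_g$ is a tree, and
{\em every route of cost $<1$ starting at $g$ lies in $T_g$}. In
particular $B(g,1)\subset T_g$. For $u,v\in T_g$ we denote by $[u,v]$ the
arc joining them in $T_g$.

\begin{lemma}\label{l:space}
The space $X$ has the following properties, where $g\in\Gamma_n$.
\begin{enumerate}
\item Every two points $x,y$ are joined by a $6\w$-path defined on
$[0,d(x,y)]$.
\item $d(g,ga^n)\ge1$.
\item The part of a zigzag from $g$ to $g(ab)^k$ has diameter
$\le\w(2k\tau_n)$.
\item If $\eta<\frac12$ and $u=u_0,\dots,u_l=v$ is an $\eta$-chain in
$B(g,\frac12)$, then each point of $[u,v]$ lies within $\eta$ of some
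$u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\ne y$ take a route of cost $<2d(x,y)$. Run through each link
at constant speed, in a time equal to its cost. A part of a link covered
in time $t$ costs at most $\w(t)$. This is clear for links of the first
kind. For a link of cost $c=\w(u)$ of the second kind, the part costs
$\w(ut/c)$, and $u\le c$. A time interval of length $t$ contains whole
links of total cost $\le t$ and at most two parts of links. So we have a
path with modulus $\le2\w(t)+t\le3\w(t)$. Rescaling its domain to
$[0,d(x,y)]$ gives the modulus $3\w(2t)\le6\w(t)$.

(2) The path $I$ through $g,ga,\dots,ga^n$ has length $1$ and is an arc
of $T_g$. A route of cost $<1$ from $g$ to $ga^n$ would lie in $T_g$ and
hence cover $I$. So it suffices to check that a link in $T_g$ costs at
least the length $\ell'$ of its intersection with $I$. This is clear for
the first kind. A link of the second kind is an arc of $T_g$, so its
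intersection with $I$ is connected. Since $a$-edges and $b$-edges
alternate along a zigzag, this intersection lies in a single edge, and
$\ell'\le1/n$. By concavity the link costs at least
$\w(n\ell'\tau_n)\ge n\ell'\w(\tau_n)=\ell'$.

(3) This part is a link of length $2k/n$, and so of cost $\w(2k\tau_n)$.

(4) Join $u_{i-1}$ to $u_i$ by a route of cost $<\eta$. It extends a
route of cost $<\frac12$ from $g$ to $u_{i-1}$, so it lies in $T_g$.
Together these routes form a path from $u$ to $v$ in the tree $T_g$, and
this path covers $[u,v]$.
\end{proof}

In the next two lemmas $\alpha$ is a concave modulus and $\rho$ is an
$\alpha$-convex metric on $X$ that is uniformly equivalent to $d$. Balls
are still taken with respect to $d$. Fix $c>0$ such that $\rho(x,y)<c$
implies $d(x,y)<\frac14$. Fix $t_0>0$ such that $\alpha(t_0)<c$ and
$\alpha$ is strictly increasing on $[0,t_0]$. If
$\rho(x,y)<\alpha(t_0)$, let $\beta(x,y)\in[0,t_0)$ be defined by
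$\alpha(\beta(x,y))=\rho(x,y)$.

\begin{lemma}\label{l:super}
Let $g\in\Gamma_n$, let $x,y\in B(g,\frac14)$ satisfy
$\rho(x,y)<\alpha(t_0)$, and let $z\in[x,y]$. Then $\beta(x,z)$ and
$\beta(z,y)$ are defined, and
$$\beta(x,z)+\beta(z,y)\le\beta(x,y).$$
\end{lemma}

\begin{proof}
We first prove the following claim.
\begin{itemize}
\item[$(**)$] If $v\in B(g,\frac14)$, $s\le t_0$ and
$\rho(u,v)<\alpha(s)$, then $u\in T_g$ and $\rho(z',v)\le\alpha(s)$ for
all $z'\in[u,v]$.
\end{itemize}
Fix $l\in\IN$. Repeated use of $\alpha$-convexity gives points
$u=u_0,\dots,u_l=v$ with $\rho(u_i,u_{i+1})<\alpha(s/l)$ and
$\rho(u_i,v)<\alpha(s(l-i)/l)$ for $i<l$. All of them lie in
$B(v,\frac14)\subset B(g,\frac12)$. For any $\eta>0$ they form an
$\eta$-chain with respect to $d$ once $l$ is large enough. By
Lemma~\ref{l:space}(4), the arc $[u,v]$ lies in the closure of the set
$\{p:\rho(p,v)<\alpha(s)\}$. This proves $(**)$.

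By $(**)$, both $\rho(x,z)$ and $\rho(z,y)$ are at most $\rho(x,y)$.
Suppose that $\beta(x,z)+\beta(z,y)>\beta(x,y)$. Then both summands are
positive, and we can choose positive $s<\beta(x,z)$ and $t<\beta(z,y)$
with $\beta(x,y)<s+t\le t_0$. By $\alpha$-convexity there is a point $w$
with $\rho(x,w)<\alpha(s)$ and $\rho(w,y)<\alpha(t)$. It lies in the tree
$T_g$, so $z\in[x,w]\cup[w,y]$. Now $(**)$ gives $\beta(x,z)\le s$ or
$\beta(z,y)\le t$, a contradiction.
\end{proof}

\begin{lemma}\label{l:obs}
Under the above assumptions, $\w=O(\alpha)$.
\end{lemma}

\begin{proof}
Choose $t_1>0$ such that $\w(t_1)<\frac14$ and such that
$d(x,y)\le\w(t_1)$ implies $\rho(x,y)<\alpha(t_0)$. Let $n$ be so large
that $2\tau_n\le t_1$, and put $k=\lfloor t_1/(2\tau_n)\rfloor$. Then
$k\ge t_1/(4\tau_n)$. We estimate in two ways the average
$$\bar\rho=\frac1{|\Gamma_n|}\sum_{g\in\Gamma_n}\rho(g,ga).$$
By Lemma~\ref{l:space}(2), $\rho(g,ga^n)\ge c$ for every $g$. The
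triangle inequality and averaging over $g$ give $n\bar\rho\ge c$.

On the other hand, by Lemma~\ref{l:space}(3) the zigzag from $g$ to
$g(ab)^k$ has diameter $\le\w(t_1)$, so it is an arc of $T_g$ contained
in $B(g,\frac14)$. Apply Lemma~\ref{l:super} at its successive vertices
and discard the $b$-edges. This gives
$$\sum_{j=0}^{k-1}\beta\big(g(ab)^j,g(ab)^ja\big)\le t_0.$$
By Jensen's inequality,
$$\frac1k\sum_{j=0}^{k-1}\rho\big(g(ab)^j,g(ab)^ja\big)\le\alpha(t_0/k).$$
Each map $g\mapsto g(ab)^j$ permutes $\Gamma_n$, so averaging over $g$
gives $\bar\rho\le\alpha(t_0/k)$. Therefore
$$c\,\w(\tau_n)=\frac cn\le\alpha\Big(\frac{4t_0}{t_1}\tau_n\Big)
\le C\alpha(\tau_n),\qquad C=\max\{1,4t_0/t_1\}.$$
Finally, for large $n$ and $\tau_{n+1}\le t\le\tau_n$ we have
$\w(t)\le\frac1n\le2\w(\tau_{n+1})\le\frac{2C}c\alpha(t)$.
\end{proof}

\section{Lawson metric semilattices}

This section contains the proof of Theorem~\ref{t4}.

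Let $L$ be a Lawson metric semilattice. Two finite subsets of $L$ at
Hausdorff distance $D$ can be listed, with repetitions, as
$x_1,\dots,x_k$ and $x_1',\dots,x_k'$ with $d(x_i,x_i')\le D$. Hence the
map $\bigvee:\F(L)\to L$ is $1$-Lipschitz. If $L$ is separable and
(ulpec), then its composition with the map of Lemma~\ref{l:fin} is a
uniformly continuous retraction. This proves item (1).

For item (2), call a cover {\em uniform} if for some $\e>0$ each
$\e$-ball lies in one of its members. Pelant \cite{Pe} proved that a
metric space embeds uniformly into some $c_0(\Gamma)$ if each of its
uniform covers has a point-finite uniform refinement. By \cite{PHK}, the
Banach space $E=C[0,\omega_1]$, which has density $\aleph_1$, embeds
uniformly into no $c_0(\Gamma)$. Using homotheties we conclude that
{\em $E$ has no point-finite uniform cover by sets of uniformly bounded
diameter}.

Let $A_n\ni0$ be a maximal $\frac1n$-separated subset of $E$. Let $K_n$
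be the complete metric graph on $A_n$ in which the edge $[a,b]$ has
length $\|a-b\|$. Glue the graphs $K_n$ at their vertices $0$. The
resulting space $X$ is complete and geodesic and has density $\aleph_1$.
The semilattice $L=\K(X)$ is complete and has the same density. Its dense
subspace $\F(X)$ is geodesic, since the points of two finite sets can be
paired as above and moved along geodesics simultaneously. So $L$ is a
length space, and hence it is (ulpec).

Suppose that $L$ is an ANUR. Embed it isometrically into some
$\ell_\infty(\Gamma)$, take a uniformly continuous retraction
$r:B(L,\e)\to L$, and fix $n>1/\e$. The isometric embedding
$A_n\ni a\mapsto\{a\}\in L$ extends to a $1$-Lipschitz map
$g:E\to\ell_\infty(\Gamma)$, and $g(E)\subset B(L,\e)$. Let
$\pi:X\to K_n$ collapse all the other graphs to $0$. The formula
$G(x)=\pi(r(g(x)))$ defines a uniformly continuous map $G:E\to\K(K_n)$
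with $G(a)=\{a\}$ for $a\in A_n$. Since $E$ is convex, the number
$D=\w_G(1/n)$ is finite.

Subdivide the edges of $K_n$ into segments with lengths in
$[\frac1n,\frac2n]$. Let $\mathcal V$ consist of the open balls of radius
$\frac1{3n}$ about the vertices of the subdivision and, for each segment,
the set of its points at distance $>\frac1{6n}$ from both ends. This is a
locally finite uniform cover of $K_n$ by sets of diameter $\le\frac2n$.
Consider the cover of $E$ by the sets
$$W_V=\{x\in E:G(x)\cap V\ne\emptyset\},\quad V\in\mathcal V.$$
It is uniform because $G$ is uniformly continuous, and it is point-finite
because each $G(x)$ is compact. If $x\in W_V$ and $a\in A_n$ satisfies
$\|x-a\|<\frac1n$, then $d(a,V)\le D$. Hence each $W_V$ has diameter at
most $2D+\frac4n$. This contradicts the property of $E$ stated above.
\qed

\section{Hyperspaces of discrete sets}\label{s:dis}

\begin{proposition}
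There is a complete separable geodesic space $X$ for which $\Dis(X)$ is
not locally path connected, and hence is not an ANR.
\end{proposition}

\begin{proof}
Enumerate the rationals of $[0,1]$ as $(q_i)$. Attach to $[0,1]$ a
segment $S_i$ of length $1$ at each point $q_i$, and give the resulting
tree $X$ the length metric. For $0<\e<1$ let $D_\e$ consist of the points
at height $\e$ on the segments $S_i$ with $q_i\le\e$. Then
$D_\e\in\Dis(X)$, and $D_\e\to\{0\}$ as $\e\to0$. We show that there is
no path $F:[0,1]\to\Dis(X)$ from $D_\e$ to $\{0\}$.

Suppose that $F$ is such a path. Let $h_i(t)$ be the largest height of a
point of $F(t)\cap S_i$, or $0$ if this set is empty. The functions $h_i$
are equicontinuous. For each $p\in[0,\e]$ choose a sequence of indices
$i$ with $q_i\le\e$ along which $q_i\to p$ and $h_i$ converges uniformly
to some function $h^p$. Then $h^p(0)=\e$ and $h^p(1)=0$. Let $t_p>0$ be
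the first zero of $h^p$. For $t<t_p$ we have $d(p,F(t))\le h^p(t)$, and
so $p\in F(t_p)$. Choose $r_p>0$ with $B(p,r_p)\cap F(t_p)=\{p\}$.

If $|q_i-p|+h_i(t_p)<r_p$, then $h_i(t_p)=0$. It follows that the
inequality $|p'-p|+\|h^{p'}-h^p\|_\infty<r_p$ implies $h^{p'}(t_p)=0$,
and hence $t_{p'}\le t_p$. Since $[0,\e]$ is uncountable and
$[0,1]\times C[0,1]$ is separable, there are $p\ne p'$ with
$|p'-p|+\|h^{p'}-h^p\|_\infty<\min\{r_p,r_{p'}\}$. Then $t_p=t_{p'}$, so
$p'\in B(p,r_p)\cap F(t_p)$. This contradicts the choice of $r_p$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

The equivalence $(1)\Leftrightarrow(4)$ is contained in Theorem BV, and
$(2)\Rightarrow(1)$ is obvious.

$(4)\Rightarrow(3)$. By Theorem BV, $2^X$ is (ulpec) with some $\e_0$ and
$\w$. Decrease $\e_0$ so that $\e_0<1$ and $\w(\e_0)<1$. Then the metrics
$\min\{1,d_H\}$ and $d_H$ agree along the paths in question, and such a
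path stays in $\Bd(X)$ if it starts there. Thus $\Bd(X)$ is (ulpec). So
it is $(\w,R)$-connected for some concave $\w$ and some $R<\infty$, and
it is an ANUR by Proposition~\ref{p:ret}.

$(4)\Rightarrow(2)$. Apply the previous implication to the metric
$\min\{1,d\}$.

$(3)\Rightarrow(4)$. By the Arens--Eells theorem \cite{AE}, $\Bd(X)$ is
isometric to a closed subset of a normed space. Let $r$ be a uniformly
continuous retraction of $B(\Bd(X),\e_0)$ onto $\Bd(X)$. Given $\e>0$,
choose $\delta<\e_0$ with $\w_r(\delta)<\e/2$. Given $\eta>0$, choose $l$
with $\w_r(\delta/l)<\eta$. For $x,y\in X$ with $d(x,y)<\delta$, divide
the segment from $\{x\}$ to $\{y\}$ into $l$ equal parts, and let
$\{x\}=A_0,\dots,A_l=\{y\}$ be the images of the division points under
$r$. We can successively choose points $x_i\in A_i$ that form an
$\eta$-chain from $x$ to $y$. This chain lies within $\w_r(\delta)$ of
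$x$, so its diameter is $<\e$.

Next we prove (6). If $\Bd(X)$ is an AUR, then $X$ is (ulcec), and the
retraction $r$ above can be defined on the whole normed space. Given
$\eta>0$, choose $\theta>0$ with $\w_r(\theta)<\eta$. Dividing the
segment from $\{x\}$ to $\{y\}$ into $\lceil d(x,y)/\theta\rceil$ equal
parts, we see in the same way that $X$ is linearly chain connected.

Conversely, let $X$ be (ulcec) and linearly chain connected. As shown
above, $\Bd(X)$ is $(\w,R)$-connected with $\w$ concave and $R<\infty$.
Take the constant $C$ of linear chain connectedness for $\eta=R/3$. Let
$A,B\in\Bd(X)$, let $T\ge R$ satisfy $d_H(A,B)<T$, and put
$l=\lceil C(1+T)\rceil$. For each pair $(a,b)\in A\times B$ with
$d(a,b)<T$ choose an $\eta$-chain of length exactly $l$ from $a$ to $b$,
allowing repetitions. Let $A_i$ be the closure of the set of $i$-th terms
of these chains. Then $A_0=A$, $A_l=B$ and $d_H(A_{i-1},A_i)\le R/3$.
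Join $A_{i-1}$ to $A_i$ by an $\w$-path defined on an interval of length
$R/2$. The concatenation of these paths has modulus $\le2\w(t)+t$. Its
domain has length $lR/2\le C'T$, where $C'\ge1$ depends only on $C$ and
$R$. Rescale the domain to $[0,T]$. We conclude that $\Bd(X)$ is
$\w'$-connected for the concave modulus $\w'(t)=2\w(C't)+C't$. By
Proposition~\ref{p:ret} with $R=\infty$, it is an AUR.

For a bounded metric, linear chain connectedness is the same as chain
equi-connectedness. So (5) follows from Theorem BV and from (6) applied
to the metric $\min\{1,d\}$. \qed

\section{Proof of Theorem~\ref{t2}}

Item (1) is Proposition~\ref{p:ret} with $R=\infty$.

For (2) it is enough to check that $\Bd(X)$ is $\w$-connected for
$\w(t)=t$. Given $A,B\in\Bd(X)$ with $d_H(A,B)<T$, we use the familiar
path
$$f(0)=A,\quad f(T)=B,\quad
f(t)=\cl\big(B(A,t)\cap B(B,T-t)\big)\ \mbox{ for }0<t<T.$$
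Let $0\le t<t'<T$, and let $z$ be a point of $A$ (if $t=0$) or of
$B(A,t)\cap B(B,T-t)$ (if $t>0$). Then $d(z,B)<T-t$. By almost convexity
there is $z'$ with $d(z,z')<t'-t$ and $d(z',B)<T-t'$, and this point
belongs to $f(t')$. Also, each point of $f(t)$ lies within $T-t$ of
$f(T)$. Together with the symmetric statements, this shows that $f$ has
non-empty values and is $1$-Lipschitz.

For (3), suppose that $\Bd(X)$ is an absolute $\lambda$-Lipschitz retract
with $\lambda<8$. Take $T$, $M$, $A$ and $f$ from Lemma~\ref{l:tree}, and
regard $T$ as a subspace of $X$. Complete metric trees are hyperconvex
\cite{Ki}, so there is a $1$-Lipschitz retraction $P:X\to T$. It induces
a $1$-Lipschitz retraction $Z\mapsto\cl P(Z)$ of $\Bd(X)$ onto $\Bd(T)$.
The complete space $\Bd(X)$ is isometric to a closed subset of some
$\ell_\infty(\Gamma)$, and $f$ extends to a $1$-Lipschitz map
$M\to\ell_\infty(\Gamma)$. Compose this extension with a
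$\lambda$-Lipschitz retraction onto $\Bd(X)$ and then with the retraction
onto $\Bd(T)$. The result contradicts Lemma~\ref{l:tree}. \qed

\section{Proof of Theorem~\ref{t3}}

Since $\w$ is concave, $t=O(\w)$. So replacing $\w(t)$ by $\w(t)+t$ does
not change the condition $\w=O(\alpha)$, and we may assume that $\w$ is a
homeomorphism of $[0,\infty)$ with $\w(t)\ge t$. Let $X$ be either of the
two spaces built from $\w$ in Section~\ref{s:conv}.

By Lemma~\ref{l:space}(1), $X$ is (ulpec) with the modulus $6\w$.
Dividing the paths given by that lemma into equal parts, we see that $X$
is (ulcec) and linearly chain connected. In case (II) it is bounded, and
hence chain equi-connected. Theorem~\ref{t1} now gives all the assertions
about the hyperspaces. The ``if'' part of item (2) follows from
Lemma~\ref{l:conv}, and the ``only if'' part is Lemma~\ref{l:obs}. \qed

\end{document}
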